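# Confronting general relativity with eccentric binaries: An unbiased and optimal principal component test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Principal component analysis (PCA) turns the multiparameter post-Newtonian test of general relativity (GR) into tight bounds on a few combinations of phasing coefficients. These bounds assume quasicircular orbits, and a small eccentricity can produce a highly significant false violation. We show how to drop this assumption at little cost. Eccentricity dephases the signal at second order but generates sidebands at first order, so the excess sideband power measures the bias. Working to second order in eccentricity, and tracking the remainder, we construct a PCA test whose single-event and joint estimates are unbiased for arbitrary unknown eccentricities. For circular sources its errors exceed the standard ones by at most a factor $\sqrt{1+4\gamma^2}$, where $\gamma$ is computed from the waveform and falls as the inverse signal-to-noise ratio. This precision is optimal among unbiased estimators. For deviations that eccentricity can imitate, it is asymptotically optimal among all valid tests. We also obtain a false-alarm guarantee for any number of events, and an estimator within a factor $1+O(\gamma^2)$ of the Cramér–Rao bound at every eccentricity. In contrast, marginalizing over eccentricity with any fixed prior gives a false violation for some population. A leading-order estimate puts the cost below 14% for the four GWTC-3 events used in earlier joint bounds. All results are analytic.

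## I. Introduction

Parametrized tests of GR attach a fractional deformation $\delta\hat\phi_b$ to each post-Newtonian (PN) coefficient of the inspiral phase. When several deformations vary together, only a few linear combinations are well measured, and PCA identifies them. Mahapatra *et al.* [1] validated this test in the TIGER and FTI frameworks. From four GWTC-3 events they bounded the leading combination at $0.03^{+0.08}_{-0.08}$ and $-0.01^{+0.05}_{-0.04}$, respectively.

They also showed where the test fails. GR signals with eccentricity near 0.1 excluded GR by up to 22 standard deviations, and neglected spin precession caused a milder false violation in FTI. The PCA bounds therefore test GR jointly with the hypothesis that every source is quasicircular.

### A. Circular versus eccentric tests

Eccentricity can be handled in three ways: (a) ignore it, (b) marginalize over its secular dephasing, or (c) marginalize over a complete eccentric waveform with a chosen prior.

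Option (a) is biased. Option (b) loses precision at every signal-to-noise ratio (SNR), because the dephasing resembles a PN deformation. Option (c) uses all the information, but each event retains a prior-dependent bias, and these biases add up in a catalog. We seek the precision of (a) together with validity for every eccentricity distribution.

### B. Review of related work

PCA tests were proposed in Ref. [2] and formulated for fractional deformations in Ref. [3]. Since Ref. [1], they have been applied to GWTC-4.0 [4] and extended to eight deformations for two very loud events [5]. These applications use quasicircular waveforms.

The eccentric bias was studied for single events in Refs. [6,7] and for populations in Ref. [8]. Reference [9] built tests on the secular eccentric phasing, and Refs. [10,11] introduced parametrized waveforms with eccentric harmonics. Reference [12] showed that incorrect astrophysical priors can bias catalog tests. The use of individual harmonics to measure eccentricity is developed in Ref. [13]. Our projections follow the geometric treatment of Ref. [14].

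Statistically, the eccentricities are incidental parameters [15]. Our bias subtraction is the corrected score of quadratic errors-in-variables regression [16], and it coincides with a second-order projected score [17] evaluated at zero eccentricity. These devices are not new. To our knowledge, the resulting test of GR, its optimal cost, and the guarantees below are new.

### C. This work

We answer the following questions.

1. Can a fixed eccentricity prior make the joint test valid? It cannot (Result 1).
2. Can the PCA test be made unbiased and calibrated for arbitrary eccentricities? It can (Results 2 and 3).
3. How much precision must be given up? The corrected Fisher matrix gives the exact answer (Result 4).
4. Can the test remain efficient when sources are measurably eccentric? It can, up to $O(\gamma^2)$ (Result 5).

Section II sets up the framework. Sections III and IV derive the response to GR and non-GR signals. Section V treats resolved eccentricities, Sec. VI estimates the cost for GWTC-3 events, and Sec. VII lists conclusions and caveats.

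## II. Analysis framework

### A. Multiparameter test with sidebands

Let $h(\theta,\delta,\epsilon)$ be a three times continuously differentiable waveform. Here $\theta$ contains the baseline binary parameters, and $\delta$ contains the six deformations of Ref. [1] or any other finite set. The vector $\epsilon\in\mathbb R^m$ describes the physics missing from the baseline. For eccentricity, $m=2$ and $\epsilon$ is proportional to $e(\cos l,\sin l)$, with $l$ the mean anomaly at a reference frequency. In-plane spins can be included as further components.

The noise is Gaussian. We use the noise-weighted inner product, in which it has unit covariance.

Fix a reference template $h_0=h(\theta_0,0,0)$ with SNR $\rho$, and let $\mathcal T$ be the span of the $\partial_\theta h$ there. We assume that the $\partial h/\partial\epsilon_a$ are independent modulo $\mathcal T$. By shifting $\theta$ linearly in $\epsilon$ and making a linear change of $\epsilon$, we can make the sideband filters $u_a=\rho^{-1}\partial h/\partial\epsilon_a$ orthonormal and orthogonal to $\mathcal T$.

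Let $P$ project out $\mathcal T$ and the $u_a$. For data $d$, define

$$
Y_a=u_a\cdot(d-h_0),\qquad X=P(d-h_0),\qquad A=P\,\partial_\delta h,\qquad Q_{ab}=\frac{P\,\partial_{\epsilon_a}\partial_{\epsilon_b}h}{2\rho^2}.
\tag{1}
$$

Only the finitely many components of $X$ along $A$ and the $Q_{ab}$ will be used. Let $s$ be the mean of $Y$, so that $|s|$ is the sideband SNR, and write $Q(s)=\sum_{ab}Q_{ab}s_as_b$. Then

$$
X=A\delta+Q(s)+r+\xi,\qquad Y=s+\zeta,
\tag{2}
$$

where $\xi$ and $\zeta$ are independent standard normal vectors. Equation (2) defines the remainder $r$, so it is exact for every signal.

To bound $r$, hold the waveform shape $h/\rho$ fixed, and put $\kappa=|\theta-\theta_0|+|\delta|$. Taylor's theorem gives

$$
s=\rho\epsilon+O[\rho(\kappa+e^2)],\qquad r=O[\rho(\kappa^2+\kappa e+e^3)].
$$

A reference obtained from a circular fit to a GR signal has $\kappa=O(e^2+\rho^{-1})$. Hence

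$$
Q(s)=O(\rho e^2+\rho^{-1}),\qquad r=O(\rho e^3+e+\rho^{-1}).
\tag{3}
$$

We call $r=0$ the *quadratic model*. It extends the usual linear-signal approximation by the term responsible for the false violation. The results below refer to this model unless $r$ appears explicitly.

As in Fisher analyses, we treat the reference as independent of the noise. This can be enforced by data splitting [18]. With an independent noise draw $n'$, one fits the reference to $d+\tau n'$ and tests $d-n'/\tau$. The errors then grow by $(1+\tau^{-2})^{1/2}$.

The standard test has score $A^TX$ and marginalized Fisher matrix $\Gamma=A^TA$. Its score is biased by $A^TQ(s)$. Strictly, $\Gamma$ equals the quasicircular Fisher matrix when the $u_a$ are orthogonal to the PN deformations. For a long inspiral they belong to different harmonics, and the overlap is a small oscillatory integral.

The secular dephasing of an inspiral does not depend on $l$. Dropping the oscillatory part of $Q$ gives the *isotropic case*,

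$$
m=2,\qquad Q(s)=q\,|s|^2,\qquad b\equiv A^Tq,
\tag{4}
$$

with $q$ a fixed vector. We indicate when this case is assumed.

### B. Bayesian formulation

With a prior $\pi$ on $s$, the marginalized likelihood in the isotropic case is

$$
\mathcal L(\delta)\propto\int\exp\!\Big[-\tfrac12\big|X-A\delta-q|s|^2\big|^2-\tfrac12|Y-s|^2\Big]\,\pi(ds).
$$

The joint analysis of Ref. [1] multiplies such likelihoods, with $\pi$ concentrated at $s=0$.

**Result 1.** *Suppose $b\neq0$, the prior $\pi$ has bounded support, and the prior density of $\delta$ is positive near zero. Then there is a population of identical GR sources for which the joint Bayes factor against GR grows exponentially with the number of events $N$.*

*Proof.* We have $\nabla\ln\mathcal L(0)=A^TX-b\langle|s|^2\rangle$, where the brackets denote the posterior mean at $\delta=0$.

If $\pi$ is concentrated at zero, take sources with $s\ne0$. The expected gradient is then $b|s|^2\neq0$. Otherwise take circular sources. The posterior mean is then strictly positive, and the expected gradient is $-b\,\mathbb E\langle|s|^2\rangle\ne0$.

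In either case $\mathbb E\ln[\mathcal L(\delta)/\mathcal L(0)]$ has a nonzero gradient at the origin. It therefore exceeds a positive constant on a small ball. By Jensen's inequality, the log Bayes factor is at least the log prior mass of this ball plus the prior average over the ball of $\sum_j\ln[\mathcal L_j(\delta)/\mathcal L_j(0)]$. By the law of large numbers, the last term grows linearly in $N$. ∎

### C. Corrected principal component analysis

The corrected test has four steps.

(i) Subtract the bias inferred from the sidebands:

$$
X^*=X-Q(Y)+\sum_aQ_{aa}.
\tag{5}
$$

(ii) Account for the noise that this subtraction adds:

$$
V=I+2\sum_{ab}Q_{ab}Q_{ab}^T,\qquad 4\gamma^2\equiv\|V-I\|.
\tag{6}
$$

The norm is the operator norm. Equation (1) shows that $\gamma\propto1/\rho$.

(iii) Form the corrected score and Fisher matrix:

$$
S=A^TV^{-1}X^*,\qquad \Gamma^*=A^TV^{-1}A.
\tag{7}
$$

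(iv) Diagonalize $\Gamma^*$, with eigenvalues $\lambda_i^*$ and unit eigenvectors $\alpha_i$. The PCA parameters are $\delta\hat\phi^{(i)}_{\rm PCA}=\alpha_i\cdot\delta$, and their estimates are $\alpha_i\cdot S/\lambda_i^*$.

In the isotropic case these expressions reduce to

$$
X^*=X-q\,(|Y|^2-2),\qquad \gamma=|q|,\qquad \Gamma^*=\Gamma-\frac{4\,bb^T}{1+4\gamma^2}.
\tag{8}
$$

Marginalizing over the dephasing alone gives $\Gamma-bb^T/\gamma^2$. This is always less informative than $\Gamma^*$, and its fractional loss does not decrease with SNR.

### D. Combining multiple events

As in Ref. [1], the events share $\delta$, and we combine them before diagonalizing. Each event $j$ has its own unknown $s_j$. From now on $S$, $\Gamma$, and $\Gamma^*$ denote sums over events, and $\gamma=\max_j\gamma_j$.

To test a combination $v\cdot S$, for example with $v=\alpha_i$, define the vector $c_j=V_j^{-1}A_jv$ and the symmetric matrix $(B_j)_{ab}=c_j\cdot Q_{j,ab}$. The corrected $z$ score is

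$$
z^*=\frac{v\cdot S}{\hat\sigma},\qquad 
\hat\sigma^2=\sigma_0^2+\max\Big\{0,\;4\sum_j\big(|B_jY_j|^2-\operatorname{tr}B_j^2\big)\Big\},\qquad \sigma_0^2=v^T\Gamma^*v.
\tag{9}
$$

## III. Response of the corrected test to GR signals

### A. Bias, precision, and calibration

**Result 2.** *The following hold for every $\delta$ and all $s_1,\dots,s_N$.*

*(a) $\mathbb E S=\Gamma^*\delta$, so the PCA estimates are unbiased. The variance of $v\cdot S$ is $\sigma^2=\sigma_0^2+4\sum_j|B_js_j|^2$.*

*(b) $\Gamma/(1+4\gamma^2)\preceq\Gamma^*\preceq\Gamma$. For circular sources, the error on the $i$th PCA parameter is at most $\sqrt{1+4\gamma^2}$ times that of the $i$th standard one.*

*(c) Let $\nu=\max_j\|B_j\|/\sigma_0$. As $\nu\to0$, the ratio $v\cdot(S-\Gamma^*\delta)/\hat\sigma$ tends to a standard normal variable, uniformly over all $s_j$.*

*(d) Nonzero remainders only shift $v\cdot S$, by at most $\sigma_0\big(\sum_j|r_j|^2\big)^{1/2}$.*

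*Proof.* Substituting Eq. (2) into Eq. (5) cancels $Q(s)$ and leaves

$$
v\cdot(S-\Gamma^*\delta)=\sum_j\Big[c_j\cdot\xi_j-2s_j^TB_j\zeta_j-\big(\zeta_j^TB_j\zeta_j-\operatorname{tr}B_j\big)+c_j\cdot r_j\Big].
\tag{10}
$$

The first three terms have zero mean and are uncorrelated. Their variances are $|c_j|^2$, $4|B_js_j|^2$, and $2\operatorname{tr}B_j^2$. By Eq. (6),

$$
|c_j|^2+2\operatorname{tr}B_j^2=c_j^TV_jc_j=v^T\Gamma_j^*v.
\tag{11}
$$

This proves (a). It also gives $\sum_j|c_j|^2\le\sigma_0^2$, so (d) follows from the Cauchy–Schwarz inequality. Part (b) follows from $I\preceq V_j\preceq(1+4\gamma^2)I$ and the min-max principle for eigenvalues.

For (c), diagonalize each $B_j$. The random part of Eq. (10) becomes a sum of terms $\ell_iw_i-\beta_i(w_i^2-1)$, with independent standard normal $w_i$ and $|\beta_i|\le\nu\sigma_0$. Its cumulant generating function is

$$
\sum_i\Big[\frac{t^2\ell_i^2}{2(1+2t\beta_i)}+t\beta_i-\tfrac12\ln(1+2t\beta_i)\Big]=\tfrac12t^2\sigma^2\,\big[1+O(|t|\nu\sigma_0)\big].
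$$

The error constant does not depend on the $\ell_i$. Since $\sigma\ge\sigma_0$, scaling $t$ by $1/\sigma$ proves normality uniformly in the $s_j$.

It remains to replace $\sigma$ by $\hat\sigma$. Without the maximum in Eq. (9), $\hat\sigma^2$ is unbiased for $\sigma^2$, with variance

$$
16\sum_j\big(2\operatorname{tr}B_j^4+4|B_j^2s_j|^2\big)\le16\,\nu^2\sigma^4 .
$$

Taking the maximum only moves it closer to $\sigma^2$. Hence $\hat\sigma/\sigma\to1$ uniformly in probability. ∎

Equations (6) and (11) give $\|B_j\|^2\le2\gamma_j^2\,v^T\Gamma_j^*v$. Thus $\nu$ is small either when $\gamma$ is small or when $\gamma$ is bounded and no event dominates the catalog. Part (c) covers both a single loud event and a large population.

Result 2 also applies beyond the quadratic model. Take any fixed smooth waveform, and let $\rho\to\infty$ with $e=o(\rho^{-1/3})$. Then $r\to0$ by Eq. (3), while $\gamma\to0$ and $\gamma|s|\to0$. Under GR, $z^*$ is therefore asymptotically standard normal, with no loss of precision. The standard $z$ score has a bias of order $\rho e^2$, which is unbounded over this range.

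### B. A false-alarm bound for any number of events

The correction can also be applied to the likelihood itself. For one event, take a vector $c$ such that $B_{ab}=c\cdot Q_{ab}$ satisfies $I-2B\succ0$, and define

$$
E(c)=\frac{\exp\!\big[c\cdot X-\tfrac12|c|^2-Y^TB(I-2B)^{-1}Y\big]}{\sqrt{\det(I-2B)}}.
\tag{12}
$$

Set $c_j(\delta)=V_j^{-1}A_j\delta$, scaled down where necessary so that $\|B_j\|\le1/4$. For a normalized prior $p(\delta)$, let

$$
\mathcal B_N=\int\prod_{j=1}^NE_j\big(c_j(\delta)\big)\,p(\delta)\,d\delta .
\tag{13}
$$

When all $Q_{ab}$ vanish, this is the usual Bayes factor obtained by multiplying likelihoods.

**Result 3.** *Under GR, $\mathbb E\,E(c)=e^{c\cdot r}$ for every $s$. In the quadratic model, for all eccentricities and every $\alpha\in(0,1)$,*

$$
\Pr\Big(\sup_N\mathcal B_N\ge1/\alpha\Big)\le\alpha .
\tag{14}
$$

*Proof.* The factor involving $X$ has mean $\exp(s^TBs+c\cdot r)$. The remaining factor is the ratio of the density of $\mathcal N(0,I-2B)$ to that of $\mathcal N(0,I)$, evaluated at $Y$. Its mean under $Y\sim\mathcal N(s,I)$ is

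$$
\mathbb E_{Y\sim\mathcal N(0,I-2B)}\,e^{s\cdot Y-|s|^2/2}=e^{-s^TBs}.
$$

The two factors are independent, so $s$ cancels.

For $r_j=0$, $\mathcal B_N$ is thus a nonnegative martingale with unit mean. Ville's inequality [19] states that such a process ever reaches $1/\alpha$ with probability at most $\alpha$. ∎

The bound survives repeated updates of the catalog, and it costs little sensitivity. For a circular source with deviation $\delta$ and an unscaled $c=c(\delta)$, expansion of Eq. (12) gives

$$
\mathbb E\ln E=c\cdot A\delta-\tfrac12|c|^2-\operatorname{tr}B^2+O(\|B\|^3)=\tfrac12\delta^T\Gamma^*\delta+O(\|B\|^3).
$$

## IV. Response of the corrected test to non-GR signals

One might hope to do better than $\Gamma^*$, for example by fitting the eccentricity distribution hierarchically. The next result rules this out. We write $\Phi$ for the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$.

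**Result 4.** *(a) Let $\Gamma^*$ be invertible. Any estimator of $\delta$ that is unbiased for all $\delta$ and $s_j$ has covariance at least $(\Gamma^*)^{-1}$ on circular sources. The estimator $(\Gamma^*)^{-1}S$ attains this bound.*

*(b) In the isotropic case, let $N\to\infty$ with $\|A_j\|$ and $\gamma_j$ bounded. Take $\delta=O(N^{-1/2})$ with $\delta^T\Gamma^*\delta\to\Delta^2>0$ and $b_j\cdot\delta\ge0$ for all $j$. Consider any test whose false-alarm probability is at most $\alpha+o(1)$, uniformly over the eccentricities. Its probability of detecting $\delta$ in circular sources is at most*

$$
\Phi(\Delta-z_\alpha)+o(1).
\tag{15}
$$

*The test $z^*>z_\alpha$ with $v=\delta$ is valid in this sense and attains the bound.*

*Proof of (a).* We use Bhattacharyya's argument [20], and may assume that the estimator $\hat\delta$ has finite variance. At $s_j=0$, the score for $\delta$ is $U=\sum_jA_j^T\xi_j$. The second derivative of the density with respect to $s_{j,a}$ and $s_{j,b}$, divided by the density, is

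$$
H_{j,ab}=Y_{j,a}Y_{j,b}-I_{ab}+2\,Q_{j,ab}\cdot\xi_j .
$$

Differentiating $\mathbb E\hat\delta=\delta$ gives $\mathbb E[\hat\delta\,U^T]=I$ and $\mathbb E[\hat\delta\,H_{j,ab}]=0$. Equations (5)–(7) give

$$
S-\Gamma^*\delta=U-\sum_j\sum_{ab}A_j^TV_j^{-1}Q_{j,ab}\,H_{j,ab}.
$$

Hence $\operatorname{Cov}(\hat\delta,S)=I$. Since $\operatorname{Cov}S=\Gamma^*$ on circular sources, the Cauchy–Schwarz inequality yields $\operatorname{Cov}\hat\delta\succeq(\Gamma^*)^{-1}$. Result 2(a) shows that equality is attained. ∎

*Proof of (b).* We construct a GR population that imitates the deviation. Draw $s_j$ uniformly from the circle of radius $t_j$, where

$$
t_j^2=\frac{4\,b_j\cdot\delta}{1+4\gamma_j^2}=O(N^{-1/2}),
$$

and put $\mu_j=q_jt_j^2-A_j\delta$. Evaluate the log likelihood ratio of this population to the circular non-GR one on data drawn from the latter:

$$
\Lambda=\sum_j\Big[\mu_j\cdot\xi_j-\tfrac12|\mu_j|^2+\ln I_0(t_j|\zeta_j|)-\tfrac12t_j^2\Big].
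$$

Here $I_0$ is the modified Bessel function, for which $\ln I_0(y)=y^2/4-y^4/64+O(y^6)$. We also have $\operatorname{Var}|\zeta_j|^2=4$ and $\mathbb E|\zeta_j|^4=8$. The central limit theorem then gives $\Lambda\to\mathcal N(-\Delta^2/2,\Delta^2)$, because

$$
|\mu_j|^2+\tfrac14t_j^4=|A_j\delta|^2-\frac{4(b_j\cdot\delta)^2}{1+4\gamma_j^2}=\delta^T\Gamma_j^*\delta .
$$

By Le Cam's third lemma [21], $\Lambda\to\mathcal N(\Delta^2/2,\Delta^2)$ under the GR population. A valid test has size at most $\alpha+o(1)$ under this population, so the Neyman–Pearson lemma gives Eq. (15).

Finally, for $v=\delta$ we have $\sigma_0\to\Delta$ and $\nu\to0$. Result 2 then gives both the validity of $z^*$ and its power $\Phi(\Delta-z_\alpha)+o(1)$. ∎

The sign condition says that eccentricity pushes the data toward the deviation. If instead $b_j\cdot\delta\le0$ for all $j$, eccentricity can only lower $\delta\cdot\sum_jA_j^TX_j$. The uncorrected one-sided test is then already valid.

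## V. Response to signals with resolved eccentricity

The variance in Result 2 grows with $|s_j|$, so visibly eccentric events should receive less weight. Weights that depend on the data would normally reintroduce a bias. This bias can also be removed exactly.

Consider the isotropic case, and write $n=q/\gamma$ and $k=2\gamma$ for one event. Marginalizing the full Fisher matrix of Eq. (2) over $s$ gives

$$
\Gamma^{\rm F}=A^T\Big[I-nn^T+\frac{nn^T}{1+k^2|s|^2}\Big]A .
\tag{16}
$$

Its inverse is the Cramér–Rao bound for a fully eccentric analysis. Define

$$
W(y)=\frac1{1+k^2|y|^2},\qquad \Omega=I-[1-W(Y)]\,nn^T,\qquad \mathcal DF=(|y|^2-2)F-2y\cdot\nabla F+\nabla^2F,
$$

and use the estimator

$$
\tilde\delta=\Big(\sum_jA_j^T\Omega_jA_j\Big)^{-1}\sum_jA_j^T\big[\Omega_jX_j-q_j\,\mathcal DW_j(Y_j)\big].
\tag{17}
$$

**Result 5.** *Suppose $\gamma\le1/4$, the $\|A_j\|$ are bounded, and the smallest eigenvalue of $N^{-1}\sum_j\Gamma_j^{\rm F}$ stays bounded away from zero. For any such sequence $s_j$, $\tilde\delta$ is asymptotically normal about $\delta$, with asymptotic covariance at most*

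$$
(1+8\gamma^2)(1+14\gamma^2)\Big(\sum_j\Gamma_j^{\rm F}\Big)^{-1}.
\tag{18}
$$

*Proof.* We have $\tilde\delta-\delta=M^{-1}\sum_jU_j$ with $M=\sum_jA_j^T\Omega_jA_j$. Dropping the event index,

$$
U=A^T\big[(I-nn^T)\xi+ng\big],\qquad g=W\,n\cdot\xi+\gamma\big(|s|^2W-\mathcal DW\big).
$$

Gaussian integration by parts [22] gives $\mathbb E[s_aF]=\mathbb E[(Y_a-\partial_a)F]$. Applying it twice gives $\mathbb E[|s|^2F]=\mathbb E[\mathcal DF]$. Hence $\mathbb Eg=0$ exactly.

To find the variance, let $D_a=\zeta_a-\partial_a$. This operator is the Gaussian adjoint of $\partial_a$ and satisfies $[\partial_a,D_b]=I_{ab}$. Moreover, $\mathcal DW-|s|^2W=(2s\cdot D+D\cdot D)W$. Commuting the derivatives through the $D_a$ yields

$$
\mathbb Eg^2=\mathbb E\big[(1+k^2)W^2+k^2|sW+\nabla W|^2\big]+\gamma^2\,\mathbb E\big(2s\cdot\nabla W+\nabla^2W\big)^2 .
\tag{19}
$$

The weight satisfies $k^2|y|^2W=1-W$ and

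$$
y\cdot\nabla W=-2W(1-W),\qquad |\nabla W|^2=4k^2(1-W)W^3,\qquad \nabla^2W=4k^2W^2(1-2W).
$$

Integration by parts gives $\mathbb E|sW+\nabla W|^2=\mathbb E[(|Y|^2-2)W^2-Y\cdot\nabla(W^2)+|\nabla W|^2]$. The first term of Eq. (19) is therefore

$$
\mathbb E\big[W+k^2W^2(3-4W)+4k^4(1-W)W^3\big]\le\Big(1+\tfrac9{16}k^2+\tfrac{16}{27}k^4\Big)\mathbb EW\le(1+2.85\gamma^2)\,\mathbb EW,
$$

where we used $0<W\le1$ and $k\le1/2$.

For the second term, note that $|\nabla W|\le kW$ and $|\nabla^2W|\le4k^2W\le W$. Also,

$$
k^2|s|^2\,\mathbb EW^2=\mathbb E\big[W(1-W)+k^2W^2(6-8W)+8k^4W^3(2-3W)\big]\le1.35\,\mathbb EW .
$$

By the triangle inequality, the second term is at most $\gamma^2(2\sqrt{1.35}+1)^2\,\mathbb EW\le11.05\gamma^2\,\mathbb EW$. Thus $\mathbb Eg^2\le(1+14\gamma^2)\,\mathbb EW$, which implies

$$
\sum_j\operatorname{Cov}U_j\preceq(1+14\gamma^2)\,\mathbb EM .
\tag{20}
$$

Jensen's inequality gives $\mathbb EW\ge[1+k^2(|s|^2+2)]^{-1}\ge[(1+2k^2)(1+k^2|s|^2)]^{-1}$. Therefore

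$$
\mathbb EM\succeq(1+8\gamma^2)^{-1}\sum_j\Gamma_j^{\rm F}.
\tag{21}
$$

It remains to check normality. Substituting $s=Y-\zeta$ gives

$$
g=W\,n\cdot\xi+\gamma\big[W(|\zeta|^2+2-2Y\cdot\zeta)+2Y\cdot\nabla W-\nabla^2W\big].
$$

Since $kW|Y|\le1/2$, every moment of $g$ is bounded independently of $s$. The covariance of $\sum_jU_j$ with $\sum_jA_j^T\xi_j$ equals $\mathbb EM$, so by Cauchy–Schwarz $\sum_j\operatorname{Cov}U_j$ grows linearly in $N$ in every direction.

Lyapunov's central limit theorem now applies to $\sum_jU_j$, and $(M-\mathbb EM)/N\to0$ in probability. Equations (20) and (21) give Eq. (18). ∎

The estimator therefore reaches the precision of a fully eccentric analysis up to $O(\gamma^2)$, without the failure found in Result 1.

## VI. Estimates for GWTC-3 events

We estimate $\gamma$ for a leading-order inspiral, taking the noise spectrum to be flat above a cutoff $f_0$. With $x=f/f_0$, the squared SNR has the normalized distribution $\tfrac43x^{-7/3}dx$ on $x\ge1$.

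At leading order [23], the eccentricity is $e=e_0x^{-19/18}$, and the dominant harmonic is dephased by $-Ke_0^2x^{-34/9}$, where

$$
K=\frac3{128}\,\frac{2355}{1462}\,(\pi\mathcal Mf_0)^{-5/3}
$$

and $\mathcal M$ is the redshifted chirp mass. The third harmonic has relative amplitude $9e/4$ in the time domain.

At frequency $f$, the third harmonic was emitted when the dominant one was at $2f/3$. Its relative stationary-phase amplitude is therefore

$$
\tfrac94\,e(f)\,(3/2)^{19/18+7/6-1/2}=\tfrac94\,(3/2)^{31/18}\,e(f).
$$

The three exponents come from the eccentricity decay, the amplitude slope, and the faster chirp. The mean of $x^{-19/9}$ is $12/31$, so

$$
|s|^2=\tfrac{81}{16}\left(\tfrac32\right)^{31/9}\tfrac{12}{31}\,\rho^2e_0^2=7.92\,\rho^2e_0^2 .
\tag{22}
$$

Label the phase function $x^{-a}$ by $p=a+2/3$. The inner product of two such functions is $\tfrac43/(p+p')$. After functions with labels $p_i$ are projected out, Cauchy's determinant formula gives the inner product

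$$
\frac43\,\frac{\Pi(p)\,\Pi(p')}{p+p'},\qquad \Pi(p)=\prod_i\frac{p-p_i}{p+p_i}.
\tag{23}
$$

The eccentric dephasing has $p=40/9$. We project out the coalescence phase and the leading chirp-mass and mass-ratio terms, for which $9p_i=6,21,15$. The residual norm is

$$
\sqrt{\tfrac3{20}}\cdot\tfrac{34}{46}\cdot\tfrac{19}{61}\cdot\tfrac{25}{55}=0.0405 .
$$

Hence

$$
\gamma\simeq\frac{0.0405\,K}{7.92\,\rho}=\frac{2.94}{\rho}\left(\frac{\mathcal M}{10M_\odot}\right)^{-5/3}\left(\frac{f_0}{20\,{\rm Hz}}\right)^{-5/3}.
\tag{24}
$$

Projecting out further parameters, or including the first harmonic, would lower this value.

**Table I.** Equation (24) and the resulting bound on the growth of the PCA errors for circular sources. Chirp masses are from Ref. [4] and TIGER inspiral SNRs from Ref. [1].

| Event | $\mathcal M/M_\odot$ | $\rho$ | $\gamma$ (20 Hz) | $\sqrt{1+4\gamma^2}$ | $\gamma$ (30 Hz) | $\sqrt{1+4\gamma^2}$ |
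|---|---|---|---|---|---|---|
| GW190412 | 15.24 | 17 | 0.086 | 1.015 | 0.044 | 1.004 |
| GW190814 | 6.42 | 23 | 0.267 | 1.134 | 0.136 | 1.036 |
| GW191204_171526 | 9.69 | 17 | 0.182 | 1.064 | 0.093 | 1.017 |
| GW191216_213338 | 8.94 | 16 | 0.221 | 1.094 | 0.113 | 1.025 |

In this model, Result 2(b) limits the growth of every joint PCA error to less than 14% for $f_0=20$ Hz, and to less than 4% for $f_0=30$ Hz.

For comparison, consider the 1.5PN deformation, which dominates the leading six-parameter component in Ref. [5]. It has $p'=12/9$. By Eq. (23), its squared overlap with the eccentric residual is $4pp'/(p+p')^2=120/169$. Marginalizing over the dephasing alone therefore multiplies its error by $13/7\simeq1.86$, at any SNR.

## VII. Conclusions

The joint PCA test does not need the hypothesis that all sources are quasicircular. In the quadratic model, subtracting the excess sideband power makes it unbiased and calibrated for every assignment of eccentricities. The price is the replacement of $\Gamma$ by $\Gamma^*$, which is optimal in the sense of Result 4 and becomes negligible for loud events. The construction does not depend on the baseline waveform or the number of deformations, so it applies equally to TIGER, FTI, and the eight-parameter test.

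The following caveats and extensions remain.

1. We have analyzed neither detector data nor injections, and we report no new observed bound. Table I is a leading-order estimate with an idealized noise curve.

2. The exact statements concern the quadratic model in Gaussian noise. Results 2(d) and 3 quantify the effect of the remainder. The constants in Eq. (3) grow with the number of cycles, so injections are needed to establish the usable range at current SNRs. In particular, we have not shown that second order suffices for the $e\simeq0.1$ signals of Ref. [1].

3. The baseline parameters are treated linearly. Their curvature is part of the remainder and can accumulate in a large catalog, even for circular sources. It can be treated at second order by including those parameters in $\epsilon$.

4. Results 2, 3, and 4(a) hold for any $m$, and so they also cover in-plane spins. We have not estimated $\gamma$ for precession. It will be large when the precessional modulations are weak compared with the secular effect.

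5. Every polynomial in $s$ has an unbiased estimator built from Hermite polynomials of $Y$. The subtraction in Eq. (5) therefore extends to any order in eccentricity. We have proved optimality only at second order.
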